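\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\tr}{\operatorname{tr}}

\title{Coxeter-Dynkin diagrams of regular systems of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular system of four or more weights need not belong to an isolated singularity. We show that every regular system of at most five weights belongs to an almost holomorphic singularity which has a Morsification. The same holds for any number of weights if some polynomial of these weights has a critical locus of dimension at most one. This attaches to the system a Milnor lattice and a canonical set of Coxeter-Dynkin diagrams with the predicted Coxeter polynomial. For an arbitrary regular system, we prove that all high powers of the Poincar\'e polynomial have non-negative coefficients.
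\end{abstract}

\section*{Introduction}
Let $W=(w_1,\dots,w_n;d)$ be a system of weights. If a polynomial with these weights has an isolated critical point, then its vanishing cycles give a lattice and Coxeter-Dynkin diagrams. The rank of the lattice and the characteristic polynomial of the Coxeter element can be read off from $W$ \cite{MO}. Ebeling and Ploog \cite{EP} constructed such diagrams for the bimodal singularities on K3 surfaces and related the Coxeter elements to Poincar\'e series.

K.~Saito \cite{Sa87} calls $W$ regular if the rational function which should be the Poincar\'e series of the Milnor algebra is a polynomial. His programme \cite{Sa08} is to obtain root systems, categories and Lie algebras from this arithmetic datum; see also \cite{KST,Ta}. It is formulated for three weights, where every regular system comes from an isolated singularity \cite{Sa87}. For four weights this is false. The first example, $(1,24,33,58;265)$, is due to Ivlev. Hertling and Zilke \cite{HZ} and Hertling and Mase \cite{HM} studied the formal invariants of such systems, and more examples are found in \cite{HM}. These systems have a Milnor number and a characteristic function, but no polynomial whose vanishing cycles could account for them.

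In this paper, we construct the missing geometry. Regularity turns out to be exactly what is needed to smooth the singular orbits of a polynomial locally in the weighted projective space. If there are only finitely many singular orbits, then the local smoothings can be glued to a function with symplectic fibres, and this function can be deformed so that it has only complex Morse points. We obtain Coxeter-Dynkin diagrams which depend only on $W$ and have the predicted Coxeter polynomial (Theorems~\ref{ThmMain} and~\ref{ThmCox}). The construction covers all regular systems with at most five weights, and in this range it characterises regularity geometrically.

We use Donaldson's inequality $|\bar\partial f|<|\partial f|$ \cite{Do} and the familiar principle that isolated singularities can be smoothed independently of each other in the symplectic category. Perturbations along a one-dimensional critical locus go back to Iomdin \cite{Io}, and non-holomorphic weighted homogeneous functions have been studied by Oka \cite{Ok}, among others.

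Our construction falls short of treating all regular systems. Without any restriction on $W$, we prove that all sufficiently high powers of the Poincar\'e polynomial have non-negative coefficients (Theorem~\ref{ThmPowers}). The usual way to prove such positivity is to exhibit a regular sequence, cf.\ \cite{GLY}, and this is not available here.

\section{Regular systems of weights}
A \emph{system of weights} $W=(w_1,\dots,w_n;d)$ consists of integers with $0<w_i<d$. The group $\CC^*$ acts on $\CC^n$ by $\lambda\cdot x=(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n)$. A function $f$ is \emph{homogeneous} if $f(\lambda\cdot x)=\lambda^df(x)$ for all $\lambda\in\CC^*$. Let $R_d$ be the space of homogeneous polynomials. The system $W$ is \emph{regular} if
\[ \chi_W(t):=\prod_{i=1}^n\frac{t^{w_i}-t^d}{1-t^{w_i}} \]
is a polynomial. Comparing orders of vanishing at roots of unity, we see that this means
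\begin{equation}\label{EqReg}
\#\{i : k \mid w_i\}\ \le\ \#\{j : k\mid d-w_j\}\qquad\text{for all } k\ge1 .
\end{equation}
For a regular system, write $\chi_W(t)=\sum_m c_mt^m$ and $\zeta=e^{2\pi\sqrt{-1}/d}$. The \emph{Milnor number} and the \emph{characteristic function} of $W$ are
\[ \mu:=\chi_W(1)=\prod_{i=1}^n\frac{d-w_i}{w_i},\qquad \phi_W(t):=\prod_m(t-\zeta^m)^{c_m}. \]

If $W$ is regular and $w_i>d/2$, then \eqref{EqReg} with $k=w_i$ gives an index $j\ne i$ with $w_i+w_j=d$. Deleting these two weights divides $\chi_W$ by $t^d$, so it preserves regularity.

The \emph{defect} $\dfc(W)$ is the smallest dimension of the critical locus $\Crit(g)$ for $g\in R_d$. It is attained on a Zariski open subset of $R_d$, and it is zero if and only if $W$ belongs to an isolated singularity.

For a non-empty set $I$ of indices, let $T_I\subset\CC^n$ be the torus on which exactly the coordinates $x_i$, $i\in I$, are non-zero. We write $x_I$ for these coordinates. The next lemma is the standard argument behind Kouchnirenko's criterion, cf.\ \cite{HK}.

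\begin{lemma}\label{LemBertini}
Let $V$ be a finite-dimensional space spanned by Laurent monomials of degree $d$ in which only variables from $x_I$ have negative exponents, and let $g\in V$ be general.
\begin{itemize}
\item[{\rm (i)}] If $V$ contains a Laurent monomial in $x_I$ alone, then $\Crit(g)\cap T_I=\varnothing$.
\item[{\rm (ii)}] Let $J$ be the set of $j\notin I$ such that $V$ contains the product of $x_j$ with a Laurent monomial in $x_I$. Then $\Crit(g)\cap T_I$ is empty or has dimension at most $|I|-|J|$. It is empty if $|J|\ge|I|$.
\end{itemize}
\end{lemma}

\begin{proof}
By Euler's formula, $g$ vanishes at its critical points. In case (i), the restriction of $V$ to $T_I$ has no base points, and Bertini's theorem applies. In case (ii), the restrictions of $\partial g/\partial x_j$, $j\in J$, to $T_I$ are independent general members of linear systems without base points. This gives the bound. A non-empty $\CC^*$-invariant subset of $T_I$ has positive dimension, which gives the last claim.
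\end{proof}

\begin{proposition}\label{PropFive}
A regular system of at most five weights has defect at most one.
\end{proposition}

\begin{proof}
Adding a term $x_ix_j$ in two new variables does not change the dimension of the critical locus. So we may assume $w_i\le d/2$ for all $i$. Let $\Sigma_I$ be the semigroup generated by the $w_i$ with $i\in I$.

Suppose $\dfc(W)\ge2$. By Lemma~\ref{LemBertini} for $V=R_d$, there is a set $I$ with $d\notin\Sigma_I$ such that $J=\{j: d-w_j\in\Sigma_I\}$ has at most $|I|-2$ elements. Note that $I\cap J=\varnothing$. By \eqref{EqReg}, every $w_i$ with $i\in I$ divides some $d-w_j$, and then $j\in J$. Since $n\le5$, we get $|J|=1$ and $|I|\ge3$. We renumber so that $1,2,3\in I$, $w_1\le w_2\le w_3$ and $J=\{4\}$. Put $H=d-w_4$. Then $a_i=H/w_i$ is an integer for $i=1,2,3$.

Let $1\le i<i'\le3$. By \eqref{EqReg}, there is an index $j\ne4$ such that $\gcd(w_i,w_{i'})$ divides $d-w_j$. As $j\notin J$, the number $d-w_j$ is not in the semigroup generated by $w_i$ and $w_{i'}$. Sylvester's bound for the gaps of this semigroup gives
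\[ H/2\ <\ d-w_j\ \le\ \lcm(w_i,w_{i'})-w_i-w_{i'} . \]
The least common multiple divides $H$, so it equals $H$. Hence
\[ \gcd(a_i,a_{i'})=1,\qquad \gcd(w_i,w_{i'})=\frac{H}{a_ia_{i'}},\qquad w_j>w_i+w_{i'} . \]
For $i'=3$, the last inequality forces $j=5$. Therefore $d-w_5$ is divisible by both $H/(a_1a_3)$ and $H/(a_2a_3)$. Their least common multiple is $H/a_3=w_3$. This means $5\in J$, a contradiction.
\end{proof}

\section{Almost holomorphic singularities}
Let $B\subset\CC^n$ be the closed unit ball and $S$ its boundary. Define $r$ on $\CC^n\setminus\{0\}$ by $r|_S=1$ and $r(\lambda\cdot x)=|\lambda|\,r(x)$. Since $S$ is strongly pseudoconvex, $r^2$ is strictly plurisubharmonic. It defines a K\"ahler metric on $\CC^n\setminus\{0\}$ on which $\CC^*$ acts by homotheties. For functions defined on all of $\CC^n$, we use a K\"ahler metric which agrees with this one near $S$ and outside $B$. To get one, replace $r^2$ on $B$ by a regularised maximum of $r^2$ and $(1+|x|^2)/4$.

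We consider the inequality
\begin{equation}\label{EqAH}
|\bar\partial f|<|\partial f| .
\end{equation}
At a point where it holds, $df$ is surjective and its kernel is a symplectic subspace \cite{Do}. An \emph{almost holomorphic singularity of weight $W$} is a smooth homogeneous function $f$ on $\CC^n\setminus\{0\}$ which satisfies \eqref{EqAH} everywhere. We extend it continuously by $f(0)=0$. The polynomials with this property are the usual isolated singularities.

\begin{lemma}\label{LemDegree}
Let $v_1,\dots,v_n$ be positive integers and let $G\colon S\to\CC^n\setminus\{0\}$ be continuous with $G_j(\lambda\cdot x)=\lambda^{v_j}G_j(x)$ for $|\lambda|=1$. Then $G$ has degree $\prod v_j/\prod w_i$.
\end{lemma}

\begin{proof}
The radial extension of $G/|G|$ is a proper equivariant map between two representations of $S^1$. It pulls back the equivariant Thom class of the target to $\deg G$ times that of the source. Restricting to the origin, we get $\prod v_j=\deg G\cdot\prod w_i$.
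\end{proof}

\begin{proposition}\label{PropNec}
If there is an almost holomorphic singularity $f$ of weight $W$, then $W$ is regular and the map $\partial f=(\partial f/\partial x_1,\dots,\partial f/\partial x_n)$ has degree $\mu$ on $S$.
\end{proposition}

\begin{proof}
The map $\partial f$ has no zeros on $S$ and is equivariant with $v_j=d-w_j$. This gives its degree. Let $k\ge1$ and $I=\{i:k\mid w_i\}$. On the coordinate subspace $\CC^I$, the component $\partial f/\partial x_j$ vanishes unless $k\mid d-w_j$. Suppose that there are fewer than $|I|$ such indices $j$. Adding zero components, we obtain an equivariant map $S\cap\CC^I\to\CC^{|I|}\setminus\{0\}$ of degree zero. This contradicts Lemma~\ref{LemDegree}.
\end{proof}

\section{Smoothings and deformations}\label{SectDef}
In this section, $W$ is a regular system with $\dfc(W)\le1$.

\bigskip\noindent
\textbf{Local setting:} Let $I_0$ be a non-empty set of indices and let $U$ be the open set where $x_i\ne0$ for all $i\in I_0$.

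\begin{lemma}\label{LemLocal}
There is a homogeneous Laurent polynomial $\varphi$, holomorphic on $U$, such that for every $g\in R_d$ the function $g+\varepsilon\varphi$ has no critical point in $U$ for all but finitely many $\varepsilon\in\CC$.
\end{lemma}

\begin{proof}
Let $I\supset I_0$ and $k=\gcd(w_i:i\in I)$. The degrees of the Laurent monomials in $x_I$ which are holomorphic on $U$ form a semigroup with elements of both signs. Hence they form the group $k\ZZ$. If $k\mid d$, choose such a monomial of degree $d$. Otherwise, \eqref{EqReg} gives at least $|I|$ indices $j$ with $k\mid d-w_j$, and none of them lies in $I$. For each of them, choose such a monomial of degree $d-w_j$ and multiply it by $x_j$.

Let $V$ be spanned by $R_d$ and the monomials chosen for all $I\supset I_0$. By Lemma~\ref{LemBertini}, the elements of a non-empty Zariski open subset $V^\circ\subset V$ have no critical point in $U$. For $\varphi\in V^\circ$, we have $\varphi+\varepsilon^{-1}g\in V^\circ$ for all but finitely many $\varepsilon$.
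\end{proof}

\noindent
\textbf{Glueing:} Let $\calU$ be the set of pairs $(g,\ell)$, with $g\in R_d$ and $\ell$ a linear form, such that $\dim\Crit(g)\le1$ and $\Crit(g+\ell)$ is finite. For every $g$, the general fibre of the gradient map of $g$ is finite or empty. So $\calU$ is a dense constructible subset of a vector space. In particular, it is connected.

A \emph{correction term} for $(g_0,\ell_0)\in\calU$ is a smooth function $\Psi$ on $\CC^n$ with the following properties.
\begin{itemize}
\item Outside a compact set, $\Psi$ agrees with a smooth homogeneous function $\Psi_\infty$ on $\CC^n\setminus\{0\}$.
\item The function $\Psi_\infty$ is holomorphic near $\Crit(g_0)\setminus\{0\}$, and $\Psi$ is holomorphic near $\Crit(g_0+\ell_0)$.
\end{itemize}
Let $\calV$ be a finite-dimensional complex vector space of correction terms. To a parameter $b=(g,\ell,\Psi)\in R_d\times(\CC^n)^*\times\calV$ we attach the functions
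\[ F_b=g+\ell+\Psi,\qquad f_b=g+\Psi_\infty . \]
Let $O$ be the largest open set on which all $\Psi\in\calV$ are holomorphic, and let $N$ be the largest open set on which all $\Psi_\infty$ are holomorphic. Then $N$ is $\CC^*$-invariant, and $O$ and $N$ agree outside a compact set.

\begin{lemma}\label{LemFamily}
There are an open ball $\calB$ with centre $(g_0,\ell_0,0)$ and a closed analytic subset $\calD\subset\calB$ such that the following holds for $b\in\calB$.
\begin{itemize}
\item[{\rm (i)}] The function $F_b$ satisfies \eqref{EqAH} outside $O$, and $f_b$ satisfies \eqref{EqAH} outside $N$.
\item[{\rm (ii)}] The function $f_b$ is an almost holomorphic singularity if and only if $b\notin\calD$.
\end{itemize}
\end{lemma}

\begin{proof}
On the compact set $S\setminus N$ we have $\partial g_0\ne0$ and $\bar\partial g_0=0$. So \eqref{EqAH} holds there for every function which is sufficiently $C^1$-close to $g_0$. By homogeneity, this proves the claim in (i) about $f_b$.

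For large real $\lambda$, the inequality for $F_b$ at $\lambda\cdot x$, where $x\in S$, is the inequality at $x$ for the function
\begin{equation}\label{EqScale}
\lambda^{-d}F_b(\lambda\cdot x)=f_b(x)+\lambda^{-d}\ell(\lambda\cdot x).
\end{equation}
The last term tends to zero as $\lambda\to\infty$, because $w_i<d$. So $F_b$ satisfies \eqref{EqAH} on $\{r\ge R\}\setminus O$, with $R$ independent of $b$ in a small ball. On the compact set $\{r\le R\}\setminus O$ we have $\partial(g_0+\ell_0)\neq0$. Thus (i) follows after shrinking the ball.

By (i), $f_b$ is an almost holomorphic singularity if and only if $\partial f_b$ has no zero. The pairs $(b,[x])$ with $\partial f_b(x)=0$ form a closed subset of $\calB\times\PP(w_1,\dots,w_n)$. It lies in $\calB\times N/\CC^*$, so it is analytic. Its image $\calD$ in $\calB$ is analytic by the proper mapping theorem.
\end{proof}

We call $\calV$ \emph{sufficient} if $\calD\ne\calB$. In this case $\calD$ is nowhere dense, so the condition does not depend on the radius of $\calB$.

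\begin{proposition}\label{PropSuff}
Every $(g_0,\ell_0)\in\calU$ has a sufficient space of correction terms.
\end{proposition}

\begin{proof}
The set $\Crit(g_0)\setminus\{0\}$ consists of finitely many orbits. For each orbit $p$, apply Lemma~\ref{LemLocal} to the coordinates which do not vanish on $p$. This gives an open set $U_p\supset p$ and a function $\varphi_p$. Choose smooth $\CC^*$-invariant functions $\kappa_p$ on $\CC^n\setminus\{0\}$ with disjoint supports, such that $\kappa_p$ has support in $U_p$ and equals $1$ on an invariant open neighbourhood $N_p$ of $p$. Let $\kappa$ be a smooth function which vanishes near $\{0\}\cup\Crit(g_0+\ell_0)$ and equals $1$ outside a compact set. Then
\[ \Psi=\kappa\sum_p\kappa_p\varphi_p \]
is a correction term. Let $\varepsilon\ne0$ be small. On $N_p$, the function $g_0+\varepsilon\Psi_\infty$ equals $g_0+\varepsilon\varphi_p$, so it is holomorphic without critical points. On the compact set $S\setminus\bigcup N_p$, it satisfies \eqref{EqAH} because $g_0$ does. Hence $\calV=\CC\Psi$ is sufficient.
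\end{proof}

\noindent
\textbf{Example $(1,24,33,58;265)$.} We call the variables $z,x,y,u$ and take
\[ g_0=z^{265}+z(x^{11}+y^8)+yu^4 . \]
The critical locus is the curve $z=u=x^{11}+y^8=0$. A term which is linear in $u$ would smooth it if $265-58=3\cdot69$ were the degree of a monomial in $x$ and $y$. But $69$ is the largest gap of the semigroup generated by $8$ and $11$. Near the curve, we can use $\varphi=ux^{10}y^{-1}$ instead. Indeed, let $xy\ne0$ and $\varepsilon\neq0$. The derivative of $g_0+\varepsilon\varphi$ with respect to $u$ is non-zero where $u=0$. The derivative with respect to $x$ is non-zero where $z=0$ and $u\ne0$. On the open torus there is no critical point for all but finitely many $\varepsilon$, by Bertini's theorem.

\section{Morsifications and Coxeter-Dynkin diagrams}
Let $f$ be an almost holomorphic singularity. At a zero of $f$, the differential $df$ is surjective and vanishes on the tangent space of the orbit. So $0$ is a regular value of $f|_S$. Choose a closed disc $D$ of radius $\eta$ about $0$ which consists of regular values of $f|_S$. We call
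\[ X:=B\cap f^{-1}(\eta) \]
the \emph{Milnor fibre} of $f$, and $L:=\widetilde H_{n-1}(X;\ZZ)$ with the intersection form its \emph{Milnor lattice}. The monodromy of $f$ over $\partial D$ is $x\mapsto\zeta\cdot x$. Let $h$ be the induced automorphism of $L$.

A \emph{Morsification} of $f$ is a smooth function $F$ on $\CC^n$ with the following properties.
\begin{itemize}
\item Outside a compact set, $F-f$ is a linear form.
\item The function $F$ satisfies \eqref{EqAH} except at finitely many points.
\item Near these points $F$ is holomorphic, and they are non-degenerate critical points with distinct critical values.
\end{itemize}
So $F$ has symplectic fibres and the usual complex quadratic model at each critical point.

\begin{proposition}\label{PropPL}
A Morsification $F$ of $f$ has exactly $\mu$ critical points. The reduced homology of $X$ is concentrated in degree $n-1$. The vanishing cycles of $F$ along a distinguished system of paths form a basis of $L$, and the product of their Picard-Lefschetz transformations is $h$.
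\end{proposition}

\begin{proof}
Put $F^\lambda(x)=\lambda^{-d}F(\lambda\cdot x)$. As $\lambda\to\infty$, these functions converge to $f$ uniformly on $B$, and with all derivatives on compact subsets of $B\setminus\{0\}$. Their critical points and critical values tend to $0$. Fix a large $\lambda$.

The zeros of $\partial F^\lambda$ are the critical points, and each has local degree $1$. On $S$, the map $\partial F^\lambda$ is homotopic to $\partial f$. So there are $\mu$ critical points by Proposition~\ref{PropNec}.

Consider the functions $(1-s)f+sF^\lambda$ for $0\le s\le1$. Their restrictions to $S$ are submersions over $D$. The preimages of $\partial D$ in $B$ stay away from the origin, and the functions are submersions there. By Ehresmann's theorem and isotopy extension, $E=B\cap(F^\lambda)^{-1}(D)$ is homeomorphic to $B\cap f^{-1}(D)$, and the fibrations of $F^\lambda$ and $f$ over $\partial D$ are isomorphic. The set $B\cap f^{-1}(D)$ is contracted to $0$ by the action of the interval $(0,1]$. So $E$ is contractible.

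The proper map $F^\lambda\colon E\to D$ is a submersion on $E\cap S$ and outside $\mu$ complex Morse points. These are the only properties used in Picard-Lefschetz theory \cite[Vol.~II, Chapters~1 and~2]{AGV}. Thus $E$ is obtained, up to homotopy, by attaching $n$-cells to $X$ along the vanishing cycles, and the monodromy over $\partial D$ is the product of the Picard-Lefschetz transformations. Since $E$ is contractible, $\widetilde H_j(X)=H_{j+1}(E,X)$ for all $j$, and the remaining claims follow.
\end{proof}

A basis as in the proposition is called \emph{distinguished}. Its \emph{Coxeter-Dynkin diagram} is the graph with numbered vertices which records the intersection numbers. If $n\equiv3 \bmod 4$, then the form is symmetric, the basis vectors have square $-2$, and $h$ is the product of the corresponding reflections. We call $h$ the \emph{Coxeter element} for every $n$. As usual, one can reach the case $n\equiv3\bmod 4$ by adding squares of new variables. This preserves regularity and does not increase the defect.

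We can now state the main result.

\begin{theorem}\label{ThmMain}
Let $W$ be a system of weights with $n\le5$, or with $n$ arbitrary and $\dfc(W)\le1$. Then $W$ is regular if and only if there is an almost holomorphic singularity of weight $W$.

If $W$ is regular, then the construction of Section~\ref{SectDef} gives such a singularity together with a Morsification, and hence a Milnor lattice of rank $\mu$ with distinguished bases. The set of Coxeter-Dynkin diagrams of these bases depends only on $W$. If $W$ belongs to an isolated singularity, it is the set of Coxeter-Dynkin diagrams of that singularity.
\end{theorem}

\begin{proof}
Regularity is necessary by Proposition~\ref{PropNec}. Let $W$ be regular. Then $\dfc(W)\le1$ in both cases, by Proposition~\ref{PropFive}. Choose $(g_0,\ell_0)\in\calU$ and a sufficient space $\calV$. For $b\in\calB\setminus\calD$, the function $f_b$ is an almost holomorphic singularity.

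By \eqref{EqScale}, the function $F_b$ then satisfies \eqref{EqAH} outside a compact set, locally uniformly in $b$. By Lemma~\ref{LemFamily}, all its critical points lie in $O$, where it is holomorphic. They form a compact analytic subset of $O$, that is, a finite set. So the critical points of all $F_b$ form an analytic space which is finite over $\calB\setminus\calD$. It follows that the parameters for which $F_b$ is not a Morsification form an analytic subset of $\calB\setminus\calD$.

One can always leave this subset by a small change of $\ell$ alone. Indeed, the critical points become non-degenerate by Sard's theorem. The derivative of a critical value with respect to $\ell$ is the evaluation at the critical point, so the critical values can be separated. Therefore the set $\calB^\circ$ of parameters for which $F_b$ is a Morsification of $f_b$ is open, dense and connected. Along a path in $\calB^\circ$, we can choose $\eta$ and $\lambda$ uniformly in the proof of Proposition~\ref{PropPL} and carry distinguished systems of paths along. So all $b\in\calB^\circ$ give the same set of diagrams.

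This set does not depend on $\calV$. For if $\calV\subset\calV'$, then $\calV'$ is sufficient and the two sets $\calB^\circ$ meet, and any two sufficient spaces are contained in their sum.

It is also locally constant as a function of $(g_0,\ell_0)$. Let $(g_1,\ell_1)\in\calU$ with $(g_1,\ell_1,0)\in\calB$. By Lemma~\ref{LemFamily}(i), the elements of $\calV$ are correction terms for $(g_1,\ell_1)$. Every ball about $(g_1,\ell_1,0)$ meets $\calB^\circ$. So $\calV$ is sufficient for $(g_1,\ell_1)$ and gives the same diagrams. As $\calU$ is connected, the set of diagrams depends only on $W$.

Finally, if $g_0$ has an isolated critical point, we may take $\calV=0$. Then the $F_b$ with $b\in\calB^\circ$ are ordinary Morsifications.
\end{proof}

The zero set of an almost holomorphic singularity is a $\CC^*$-invariant symplectic submanifold of $\CC^n\setminus\{0\}$. Its image in the symplectic quotient $S/S^1$ is therefore symplectic. For Ivlev's system this has the following consequence.

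\begin{corollary}
The space $\PP(1,24,33,58)$ contains a quasismooth symplectic hypersurface of degree $265$, although it contains no quasismooth algebraic hypersurface of this degree.
\end{corollary}

\section{Coxeter elements}
\begin{theorem}\label{ThmCox}
Let $W$ be a regular system as in Theorem~\ref{ThmMain}. The Coxeter element $h$ of its diagrams satisfies $h^d=1$ and has the characteristic polynomial $\phi_W$.
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{PropPL}. For the second, we compute Lefschetz numbers as in \cite{MO}. Let $\xi=\zeta^j$ and $I=\{i:\xi^{w_i}=1\}$, and put $\mu_I=\prod_{i\in I}(d-w_i)/w_i$. The fixed space of $\xi$ is $\CC^I$. We claim that the Euler characteristic of $X\cap\CC^I$ is $1+(-1)^{|I|-1}\mu_I$. This is clear if $I$ is empty, so let $I\ne\varnothing$.

Homogeneous functions are invariant under $\xi$. Hence a critical point of the restriction of such a function to $\CC^I$ is a critical point of the function itself. So the critical locus of $g_0|_{\CC^I}$ has dimension at most one, the restrictions of the functions $\Psi_\infty$ are holomorphic near its non-zero points, and the restriction of $f=f_b$ has no critical point outside $0$. After cutting off, the restrictions of the $\Psi_\infty$ are correction terms on $\CC^I$. By Theorem~\ref{ThmMain}, we may choose $b$ as close to the centre of $\calB$ as we like. Then Lemma~\ref{LemFamily} and the proof of Theorem~\ref{ThmMain} show that $f|_{\CC^I}$ is an almost holomorphic singularity with a Morsification. The claim now follows from Proposition~\ref{PropPL}.

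The Lefschetz number of a diffeomorphism of finite order is the Euler characteristic of its fixed set. Therefore
\[ \tr h^j=(-1)^{n-|I|}\mu_I . \]
At $t=\xi$, the $i$-th factor of $\chi_W$ has the value $(d-w_i)/w_i$ if $i\in I$, and the value $-1$ otherwise. So $\tr h^j=\chi_W(\zeta^j)=\sum_mc_m\zeta^{jm}$ for all $j$. This determines the eigenvalues of $h$ and their multiplicities.
\end{proof}

For Ivlev's system we obtain diagrams with $66516$ vertices and the Coxeter polynomial $(t-1)(t^{265}-1)^{251}$.

\section{Poincar\'e polynomials}
Now let $W$ be an arbitrary regular system. Its \emph{Poincar\'e polynomial} is
\[ P(t):=t^{-w_1-\dots-w_n}\chi_W(t)=\prod_{i=1}^n\frac{1-t^{d-w_i}}{1-t^{w_i}} . \]
The power $P^N$ belongs to the system in which every weight is repeated $N$ times. We shall compare $|P(t)|$ with $P(|t|)$.

Fix $\beta\ge0$. For $c>0$, put $s(c)=\sinh(c\beta)/\beta$, with $s(c)=c$ if $\beta=0$, and
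\[ E_c(\rho):=\beta^2+\frac{\sin^2(c\rho)}{s(c)^2},\qquad M:=E_{1/2}(\pi). \]
Since $\sin x/x$ decreases on $(0,\pi]$ and $\sinh x/x$ increases, we have
\begin{equation}\label{EqMono}
E_a(\rho)<E_b(\rho)\qquad\text{for } 0<b<a\le1 \text{ and } 0<\rho\le\pi .
\end{equation}
Moreover, $E_a(\rho)\le M$ for $a\ge1/2$ and all real $\rho$.

\begin{lemma}\label{LemTrig}
Let $1/2<a<1$ and $0<\rho_1\le\rho_2<\pi$ with $\rho_1+\rho_2=\pi/a$. Then
\[ M\,E_a(\rho_1)\le E_{1/2}(\rho_1)\,E_{1/2}(\rho_2). \]
\end{lemma}

\begin{proof}
By continuity, we may assume $\beta>0$. Put $p_i=\sin^2(\rho_i/2)$ and
\[ \tau=\frac{(1-p_1)(1-p_2)}{p_1p_2},\qquad \gamma(y)=\frac{y}{\sinh^2(\beta\sqrt y)} . \]
By the product formula for $\sinh$, the function $\gamma$ is decreasing and convex. With $\sigma=\sinh^2(\beta/2)$, we compute
\begin{align*}
\frac{E_{1/2}(\rho_1)E_{1/2}(\rho_2)}{\beta^2M}&=\frac{(\sigma+p_1)(\sigma+p_2)}{\sigma(\sigma+1)}
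=1+4p_1p_2\big((1-\tau)\gamma(1/4)+\tau\gamma(1)\big),\\
\frac{E_a(\rho_1)}{\beta^2}&=1+\frac{\sin^2(a\rho_1)}{a^2}\,\gamma(a^2).
\end{align*}
So it suffices to show
\[ \tau\le\frac{4a^2-1}{3}\qquad\text{and}\qquad\frac{\sin^2(a\rho_1)}{a^2}\le4p_1p_2 . \]

For the first inequality, put $v_i=(\pi-\rho_i)/2$. Then $v_1+v_2=\frac\pi2(2-\frac1a)<\frac\pi2$, and hence
\[ \sqrt\tau=\tan v_1\tan v_2\le\tan^2\frac{v_1+v_2}{2}\le\Big(2-\frac1a\Big)^2 . \]
Using $2a-1\le a^2$ and $3a^2\le2a+1$, we get $\tau\le(2a-1)a^2\le(4a^2-1)/3$.

For the second inequality, put $u_i=a\rho_i/2$, so that $u_1+u_2=\pi/2$, and
\[ q(\lambda)=\frac{\sin(\lambda u_1)\sin(\lambda u_2)}{\lambda}. \]
We have to show $q(1/a)\ge q(1)$. The number $1/a$ lies between $1$ and $\lambda_0=\pi/(2u_2)\le2$. On this interval, $\log q$ is a concave function of $\log\lambda$, because $x\cot x$ decreases. Finally, $q(\lambda_0)=\sin(\lambda_0u_1)/\lambda_0\ge\sin(2u_1)/2=q(1)$.
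\end{proof}

\begin{proposition}\label{PropStrong}
Let $W$ be regular with $w_i<d/2$ for all $i$ and $\gcd(w_1,\dots,w_n)=1$. Then $|P(t)|<P(|t|)$ for all $t\in\CC\setminus\RR_{\ge0}$.
\end{proposition}

\begin{proof}
As $P$ is palindromic, we may assume $|t|\le1$. Write $t=\exp(2(-\beta+\sqrt{-1}\,\theta)/d)$, and put $b_i=w_i/d$ and $a_j=1-b_j$. For $\beta>0$ we have
\begin{equation}\label{EqRatio}
\frac{|P(t)|^2}{P(|t|)^2}=\frac{\prod_jE_{a_j}(\theta)}{\prod_iE_{b_i}(\theta)} .
\end{equation}
For $\beta=0$, we take the limit with $\theta$ fixed.

Let $\theta_i$ be a zero of $x\mapsto\sin(b_ix)$ which is nearest to $\theta$, and put $\rho_i=|\theta-\theta_i|\le\pi/(2b_i)$. We call $i$ \emph{near} if $\rho_i<\pi$, and \emph{far} otherwise. By \eqref{EqReg}, for each real $\theta'$ we can assign to the near indices $i$ with $\theta_i=\theta'$ distinct indices $j$ with $\sin(a_j\theta')=0$.

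Consecutive zeros of $\sin(a_jx)$ have distance $\pi/a_j>\pi$. So each $j$ is assigned at most twice. If it is assigned to both $i$ and $i'$, then $\rho_i,\rho_{i'}>0$ and $\rho_i+\rho_{i'}=\pi/a_j$. The number of unassigned $j$ equals the number of twice assigned $j$ plus the number of far $i$. Hence \eqref{EqRatio} is a product of quotients of three kinds.
\begin{itemize}
\item If $j$ is assigned only to $i$, we take $E_{a_j}(\rho_i)/E_{b_i}(\rho_i)$. This is identically $1$ if $\rho_i=0$. Otherwise it is less than $1$ by \eqref{EqMono}.
\item If $j$ is assigned to $i$ and $i'$, we add an unassigned index $j'$. By Lemma~\ref{LemTrig} and \eqref{EqMono},
\[ E_{a_j}(\theta)E_{a_{j'}}(\theta)\le E_{1/2}(\rho_i)E_{1/2}(\rho_{i'})<E_{b_i}(\theta)E_{b_{i'}}(\theta). \]
\item If $i$ is far, we pair it with an unassigned index $j$. Then $E_{a_j}(\theta)\le M<E_{b_i}(\pi)\le E_{b_i}(\theta)$.
\end{itemize}
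The strict inequalities also hold for $\beta=0$. So \eqref{EqRatio} is less than $1$ unless all $\rho_i$ vanish. In that case $t^{w_i}>0$ for all $i$, and hence $t>0$.
\end{proof}

We use the following case of a theorem of Michelen and Sahasrabudhe \cite{MS}. Let $Q$ be a real palindromic polynomial with $Q(0)>0$ and $|Q(t)|<Q(|t|)$ for all $t\in\CC\setminus\RR_{\ge0}$. Assume that every exponent which occurs in $Q$ is a sum of exponents with positive coefficients. Then $Q^N$ has non-negative coefficients for all sufficiently large $N$.

\begin{theorem}\label{ThmPowers}
Let $W$ be any regular system of weights. Then $P^N$ has non-negative coefficients for all sufficiently large $N$.
\end{theorem}

\begin{proof}
Deleting weights equal to $d/2$ and pairs of weights with sum $d$ does not change $P$. If no weight is left, then $P=1$. Otherwise, the greatest common divisor of the remaining weights divides $d$ by \eqref{EqReg}, and we may divide by it. Now Proposition~\ref{PropStrong} applies.

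Each $w_j$ divides some $d-w_l$. So $d-w_j$ lies in the semigroup generated by the weights, and the same holds for every exponent which occurs in $P$. The coefficient of $t^{w_i}$ in $P$ is positive, since $w_i<d-w_j$ for all $j$. The claim follows from \cite{MS}.
\end{proof}

\begin{remark}
Gatzweiler and Krattenthaler \cite{GK} conjecture that a product
\[ \prod_{i=1}^l\Big(\frac{1-t^{m+i}}{1-t^i}\Big)^{e_i},\qquad e_i=e_{l+1-i}\ge0, \]
has non-negative coefficients whenever it is a polynomial. Such a polynomial is the Poincar\'e polynomial of a regular system with $d=m+l+1$. So Theorem~\ref{ThmPowers} proves the assertion for all its sufficiently high powers.
\end{remark}

\begin{remark}
We do not know whether one can always take $N=1$ in Theorem~\ref{ThmPowers}. Nor do we know whether Theorem~\ref{ThmMain} holds for $\dfc(W)\ge2$. The proof of Lemma~\ref{LemLocal} does not use the defect, but the regions where the local smoothings are glued can then no longer be kept away from the critical locus.
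\end{remark}

\end{document}
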